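# Counting lattice triangulations: the capacity is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(P)$ be the number of primitive lattice triangulations of a polygon $P$, and let $c$ be the limit of $\log_2 f(P)/\mathrm{Area}(P)$ over large squares. We prove that the value for the $n\times n$ square differs from $c$ by at most $C(\log n)^{-\alpha}$, where $C$ and $\alpha$ are positive absolute constants. Hence $c$ can be computed with any given precision. We also show that $c$ bounds the growth rate for all polygons, convex or not, whose area is large compared with the number of sides. The main step is geometric: almost all triangles of any such triangulation can be covered by lattice quadrangles of bounded area, with almost no waste.

## 1. Introduction

A triangle in $\mathbb R^2$ is *primitive* if its vertices belong to $\mathbb Z^2$ and its area is $1/2$. Let $f(P)$ be the number of triangulations of a lattice polygon $P$ into primitive triangles. We write $f(m,n)$ when $P$ is the $m\times n$ rectangle, and we put
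$$
c(m,n)=\frac{\log_2 f(m,n)}{mn},\qquad c_m=\lim_{n\to\infty}c(m,n),\qquad c=\lim_{n\to\infty}c(n,n).
$$
Kaibel and Ziegler [7], who introduced the term *capacity* for $c(m,n)$, proved that the limits exist and that $c(m,n)\le c_m\le c$.

The finiteness of $c$ is due to Orevkov [10]. Anclin [3] proved $c\le3$, and the bound $c\le 2.777$ of Matoušek, Valtr and Welzl is announced in [14]. The lower bounds come from narrow strips. One has $c_1=2$, and the computations in [7] give $c>2.055$. In [11] Orevkov found $c_2$ in closed form and gave an algorithm which computes $c_3$ with any precision. He treated $c_4$ and $c_5=2.118\dots$ in [12]. Monte Carlo simulations [8] suggest $c\approx2.196$.

The numbers $c(n,n)$ approach $c$ from below. As far as we know, no rate of convergence has been available, nor any computable sequence of upper bounds tending to $c$. So it was unclear whether $c$ can be determined even in principle. This is not a formality, since there are planar lattice models with local rules whose entropy is not a computable number [6]. Our first result settles the question.

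**Theorem 1.** *There are absolute constants $C,\alpha>0$ such that, for all $n\ge2$,*
$$
c(n,n)\le c\le c(n,n)+C(\log n)^{-\alpha}.
$$
*In particular, there is an algorithm which computes $c$ with any given precision.*

The same constant governs other shapes. Below, polygons may be non-convex and may have holes, $|P|$ is the area of $P$, and $v(P)$ is the number of its sides.

**Theorem 2.** (a) *Every lattice polygon with $|P|\ge2v(P)$ satisfies*
$$
\frac{\log_2 f(P)}{|P|}\le c+C\Big(\log\frac{|P|}{v(P)}\Big)^{-\alpha}.
$$
(b) *Every convex lattice polygon of lattice width $w\ge2$ satisfies*
$$
\Big|\frac{\log_2 f(P)}{|P|}-c\Big|\le C(\log w)^{-\alpha}.
$$

A convex lattice polygon has $O(|P|^{1/3})$ sides [4]. Thus, for all large convex polygons, the constant $3$ in Anclin's inequality $f(P)\le2^{3|P|}$ can be replaced by $c+o(1)$, and this is optimal.

For a model with interactions of bounded range, one would prove Theorem 1 by cutting a huge square into $n\times n$ squares. Here this fails, because a fixed line may cross a positive proportion of all triangles. Nor can regions with long edges be dismissed as having low entropy, because $f$ is invariant under $GL_2(\mathbb Z)$. We therefore adapt the parts to the triangulation, keeping them in a class of shapes which tile the plane. By a *quadrangle* we mean the convex hull of four non-collinear lattice points, so lattice triangles are included.

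**Theorem 3.** *There are absolute constants $a,C$ with the following property. Let $\varepsilon>0$ be small enough, let $A=\exp(\varepsilon^{-a})$, and let $T$ be a primitive triangulation of a lattice polygon $P$ with $|P|\ge A\,v(P)$. Then there are quadrangles $X_1,\dots,X_m$ such that*
$$
|X_i|\le A,\qquad \sum_i|X_i|\le(1+C\varepsilon)|P|,\qquad m\le\frac{\varepsilon|P|}{\log A},
$$
*and all but at most $C\varepsilon|P|$ triangles of $T$ are contained in some $X_i$.*

In §3 we cover the triangles by convex sets. In §4 we pass to quadrangles, and in §5 we deduce Theorems 1 and 2. The combination of cuttings with planar separators in §3.2 is due to Adamaszek, Har-Peled and Wiese [1]. It produces non-convex parts, and most of our work goes into making them convex. The exhaustion at decreasing scales in §4.2 is in the spirit of Ornstein and Weiss [13].

The proof gives $a=2\cdot10^5$ and $\alpha=10^{-6}$. So the algorithm is impractical, and we do not improve the numerical bounds for $c$. The data in [8] indicate that the true error in Theorem 1 has order $1/n$.

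## 2. Packings of primitive triangles

### 2.1. Notation

The letter $C$ denotes positive absolute constants, which may change from line to line. A *polygon* is a finite union of triangles, not necessarily with lattice vertices. Its boundary is a union of $v(P)$ segments which meet only at common endpoints. For a convex set $X$, we denote by $tX$ its dilate with ratio $t$ about its centroid.

A *frame* is an inner product on $\mathbb R^2$. Lengths, angles, discs and *frame area* refer to the frame under discussion, whereas $|X|$ is always the standard area.

A *packing* is a finite set of primitive triangles with disjoint interiors. A packing in a convex lattice polygon extends to a primitive triangulation of it: one adds non-crossing primitive segments as long as possible.

Given $0<\delta\le1/4$, the *core* of a primitive triangle $\Delta$ is $\Delta^*=(1-\delta)\Delta$. A set *cuts* $\Delta$ if it meets the interior of $\Delta^*$. The cores of a packing are pairwise disjoint and have area at least $1/4$. Hence a set $Z$ contains at most $4|Z|$ of them, even if null sets are ignored. For a convex set $Y$,
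$$
\Delta^*\subset Y\quad\Longrightarrow\quad\Delta\subset(1+4\delta)Y. \tag{1}
$$
Indeed, if the centroid of $Y$ is the origin, then $-Y\subset2Y$, so $\Delta\subset Y+\frac{\delta}{1-\delta}(Y-Y)\subset(1+4\delta)Y$.

We use three known results.

**(A)** [5] Given $n$ pairwise disjoint segments in a triangle and an integer $B\ge1$, the triangle can be dissected into at most $C(1+n/B)$ triangles, the interior of each of which meets at most $B$ of the segments.

**(B)** [9] For any $r\ge1$, one can delete at most $Cn/\sqrt r$ vertices from a planar graph with $n$ vertices so that each remaining component has at most $r$ vertices.

**(C)** [2] A set of $k$ points in the plane is the vertex set of at most $C^k$ plane graphs with straight edges. General position is not needed, since such graphs survive a small perturbation of the points.

### 2.2. Four lemmas

**Lemma 2.1.** *If $V$ is convex, $E$ is an ellipse, and $|V\cap E|\ge\beta|V|>0$, then $V\subset(5/\beta)E$.*

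*Proof.* We may assume that $E$ is the unit disc. Let $p\in V$ be at distance $d>1$ from the origin. Some chord of $V\cap E$ orthogonal to $p$ has length at least $\beta|V|/2$. Together with $p$ it spans a triangle in $V$ of area at least $(d-1)\beta|V|/4$. Hence $d\le1+4/\beta$. ∎

**Lemma 2.2.** *Fix a frame in which sets of frame area $1$ have area $B$. Consider a packing in a disc of radius $R$, and let $\gamma,\xi>0$.*

(a) *A line cuts at most $8\gamma RB$ triangles of diameter less than $\gamma$.*

(b) *A disc of radius $\xi$ cuts at most $C\big(R^2\xi B/(\delta\gamma)+R/\gamma\big)$ triangles of diameter at least $\gamma$.*

*Proof.* A strip of half-width $h$ contains at most $8hRB$ triangles of the packing. This gives (a).

In (b) we may assume $\gamma\le2R$. For each triangle $\Delta$ in question, choose a point $p$ of the small disc in the interior of $\Delta^*$. If $g$ is the centroid of $\Delta$, then $p+\delta(\Delta-g)$ lies in the interior of $\Delta$. So this interior contains a segment of half-length $\delta\gamma/3$, centred at $p$ and parallel to the longest edge of $\Delta$.

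These segments are pairwise disjoint, and their centres are within $2\xi$ of each other. Hence the angle $\phi$ between any two of them satisfies $\sin\phi\le6\xi/(\delta\gamma)$. Each triangle has height at most $1/(B\gamma)$ over its longest edge. Therefore all of them lie in a strip of half-width $2\xi+12R\xi/(\delta\gamma)+1/(B\gamma)$. ∎

**Lemma 2.3.** *Suppose that, in some frame, every point is within distance $\mu$ of $\mathbb Z^2$. If a convex polygon $U$ has at most four vertices and contains a disc of radius $\varrho$, then $U$ lies in a quadrangle of area at most $(1+2\mu/\varrho)^2|U|$.*

*Proof.* Put $t=\mu/\varrho$. Dilate $U$ with ratio $1+t$ about the centre of the disc, and move each vertex to a nearest lattice point. With respect to that centre, the support function $h\ge\varrho$ of $U$ is replaced by a function between $(1+t)h-\mu\ge h$ and $(1+t)h+\mu\le(1+2t)h$. ∎

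**Lemma 2.4.** *Let $T$ be a packing in a polygon $P$, and let $B$ be a positive integer with $|P|\ge B\,v(P)$. Then $P$ can be dissected into at most $C|P|/B$ triangles, called* cells, *such that each cell has area at most $B$ and its interior meets at most $B$ triangles of $T$.*

*Proof.* List the three edges of each triangle of $T$, and list each side of $P$ exactly $B+1$ times. This gives at most $8|P|$ segments. By shortening and moving them arbitrarily little, we can make them pairwise disjoint. Apply (A) in a fixed large triangle, let the perturbation tend to zero, and pass to a convergent subsequence of dissections.

The non-degenerate limit triangles form a dissection in which the interior of each part meets at most $B$ listed segments, counted with multiplicity. So it misses $\partial P$. It also meets at most $B$ triangles of $T$, because each such triangle either has an edge meeting it or contains it. Keep the parts lying in $P$, and divide each part $K$ into $\lceil|K|/B\rceil$ triangles of equal area. ∎

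## 3. Convex containers

The aim of this section is to distribute the cores among convex sets, in each of which one can cut along any long edge at small cost.

**Proposition 3.1.** *Let $\delta$ be small enough, let $b$ be a positive integer, and put $b'=b\exp(\delta^{-900})$. Let $T$ be a packing in a polygon $P$ with $|P|\ge b'v(P)$. Then there are convex polygons $V$, called* containers, *and disjoint subsets $T_V\subset T$ such that:*

(i) *$b\,v(V)\le|V|\le b'$ for each $V$, and $\sum_V|V|\le(1+\delta)|P|$;*

(ii) *$\Delta^*\subset V$ for $\Delta\in T_V$, and at most $\delta|P|$ triangles of $T$ belong to no $T_V$;*

(iii) *if $e$ is an edge of $\Delta^*$ with $\Delta\in T_V$, and the vector of $e$ is not in $\delta(V-V)$, then the line through $e$ cuts at most $\delta|V|$ triangles of $T_V$.*

Throughout the proof we set
$$
r=\lceil\delta^{-3}\rceil,\quad R=r^{40},\quad\gamma=r^{-50},\quad\Lambda=r^{91},\quad\eta=r^{-180},\quad I=r^{272}.
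$$

### 3.1. The choice of the scale

Let $e$ be an oriented edge of a core. For $s\ge0$, let $e[s]$ be the segment which continues $e$ beyond its head and is $s$ times as long as $e$. For $k\ge1$, let $s_e(k)$ be the largest $s\in[0,\Lambda]$ such that $e[s]$ meets the interiors of at most $k$ triangles of $T$. This is a non-decreasing function of $k$.

Put $k_i=b\,r^{102i}$. There are at most $12|P|$ oriented edges, so for some $0\le i<I$ we have
$$
\sum_e\big(s_e(k_{i+1})-s_e(k_i)\big)\le12\Lambda|P|/I.
$$
Fix this $i$, and put $k=k_i$ and $B=r^{100}k$. Then $k_{i+1}=r^2B$ and $rB\le b\,r^{102I}\le b'$.

Call a triangle *stable* if all six oriented edges of its core satisfy
$$
s_e(r^2B)\le s_e(k)+\eta. \tag{2}
$$
At most $12\Lambda|P|/(I\eta)=12|P|/r$ triangles are unstable.

### 3.2. Pieces

Dissect $P$ into cells by Lemma 2.4. Join two cells if they share a segment of positive length. The resulting graph is planar. By (B), we can delete at most $C|P|/(B\sqrt r)$ cells so that each remaining component has at most $r$ cells. The interior of the union of the cells of a component is called a *piece*.

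There are at most $C|P|/B$ pieces. They are pairwise disjoint, and each of them has area at most $rB$ and meets at most $rB$ triangles of $T$. At most $C|P|/\sqrt r$ triangles meet the interior of a deleted cell. The interior of any other triangle lies in one piece.

Fix a piece $Q$, and let $T_Q$ be the set of stable triangles whose interiors lie in $Q$. It is enough to find containers, satisfying (iii) and the individual bounds in (i), such that
$$
\text{their total area is at most }|Q|+B/r,\text{ and they receive all but }CB/r\text{ triangles of }T_Q. \tag{3}
$$
Indeed, summation over the pieces then gives (i) and (ii), because $r^{-1/2}\le\delta^{3/2}$.

Let $K_1,K_2,\dots$ be the cells of $Q$. Their shapes may be very different, so we give each of them its own frame. In *frame $j$*, the cell $K_j$ is equilateral and sets of frame area $1$ have area $B$. Let $D_j(t)$ be the disc of radius $t$ in this frame about the centroid of $K_j$. Then $K_j\subset D_j(1)$. Let $T^j$ be the set of triangles of $T_Q$ contained in $D_j(R)$.

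### 3.3. Subdivision of a piece in one frame

In this subsection all lengths are taken in frame $j$. A *barrier* is an edge of length at least $\gamma/4$ of a core $\Delta^*$ with $\Delta\in T^j$. Its *chord* is the component containing it of the intersection of its line with $Q$.

**Lemma 3.2.** *The chord of a barrier cuts at most $Cr^{-9}B$ triangles of $T^j$.*

*Proof.* Let $e$ be the barrier, with either orientation. We claim that the part of the chord which lies in $D_j(R)$ beyond the head of $e$ is contained in $e[s_e(r^2B)]$. If $s_e(r^2B)=\Lambda$, this holds because $\Lambda\gamma/4\ge2R$. Otherwise any longer continuation of $e$ meets the interiors of more than $r^2B$ triangles, so it is not contained in $Q$.

By (2), the part of the chord in $D_j(R)$ is therefore covered by three segments. The middle one meets the interiors of at most $2k+1$ triangles. The other two have length at most $2R\eta$. We apply Lemma 2.2(b) to these two, with $\xi=R\eta$, and Lemma 2.2(a) to the whole line. The number of triangles cut is at most
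$$
2k+1+C\Big(\frac{R^3\eta B}{\delta\gamma}+\frac R\gamma\Big)+8\gamma RB\le Cr^{-9}B,
$$
since $\delta\ge1/r$ and $B=r^{100}k$. ∎

**Lemma 3.3.** *There is a union $\Gamma_j$ of at most $24r$ segments which cuts at most $Cr^{-8}B$ triangles of $T^j$ and is such that all components of $Q\setminus\Gamma_j$ are convex.*

*Proof.* From each vertex of a cell of $Q$ which lies on $\partial Q$, draw a ray in each of the four coordinate directions that points into $Q$. Stop the ray at the first point where it meets $\partial Q$ or a barrier. In the latter case, add the chord of this barrier. Let $\Gamma_j$ be the union of these at most $12r$ rays and $12r$ chords.

The rays divide all angles of $Q$ into angles at most $\pi$. A ray which ends inside $Q$ ends on a chord passing through its endpoint, and the chords end on $\partial Q$. Thus all angles of the components of $Q\setminus\Gamma_j$ are at most $\pi$, and the components are convex.

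If $\Delta\in T^j$ has diameter at least $\gamma$, then at least two edges of $\Delta^*$ are barriers. A ray which enters the interior of $\Delta^*$ must therefore stop on its boundary. So each ray cuts at most one such triangle. By Lemma 2.2(a), it cuts at most $8r^{-10}B$ smaller ones. The chords are covered by Lemma 3.2. ∎

### 3.4. Putting the frames together

The set $\Gamma_j$ may cut many triangles which are huge in frame $j$. We shall use it only in the part of $Q$ for which this frame is suitable.

Put $W_j=D_j(r^6)$. Each $\Delta\in T_Q$ has at least $1/r$ of its area in some cell $K_h$. By Lemma 2.1,
$$
\text{each }\Delta\in T_Q\text{ is contained in some }W_h. \tag{4}
$$
Let $Y_j$ be the union of those components $F$ of $Q\setminus\Gamma_j$ for which $|F\cap K_j|\ge r^{-4}B$. Since $|F|\le rB$, Lemma 2.1 gives $Y_j\subset D_j(5r^5)\subset W_j$. The components are bounded by at most $27r$ lines in total, so there are at most $Cr^2$ of them. Hence $|K_j\setminus Y_j|\le Cr^{-2}B$.

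Write $j\sim l$ if $|W_j\cap W_l|\ge r^{-3}B$. This relation is reflexive and symmetric. Since $|W_l|=\pi r^{12}B$, Lemma 2.1 shows that $j\sim l$ implies $W_l\subset r^{16}W_j$. Consequently,
$$
h\sim j\sim l\quad\Longrightarrow\quad W_h\subset r^{16}W_j\subset2r^{32}W_l\subset D_l(R). \tag{5}
$$

Consider the components of $Y_j\setminus\bigcup_{l\sim j}\Gamma_l$. Each is an intersection of convex sets, one component of $Q\setminus\Gamma_l$ for each $l\sim j$. So it is convex and, for each $l\sim j$, it is either contained in $Y_l$ or disjoint from $Y_l$. Call it a *$j$-face* if it is disjoint from all $Y_l$ with $l\sim j$ and $l<j$.

Different $j$-faces are disjoint. If $l\sim j$ and $l\ne j$, the $j$-faces are disjoint from the $l$-faces. If $l\not\sim j$, the two families overlap in area less than $r^{-3}B$. Thus the total area of all faces is at most $|Q|+B/r$. All their sides lie on at most $27r^2$ lines. So each face has at most $27r^2$ sides, and there are at most $Cr^5$ faces.

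The set
$$
Z=\Big(Q\setminus\bigcup_jY_j\Big)\cup\bigcup_{h\not\sim j}(W_h\cap W_j)
$$
has area at most $CB/r$. Reject a triangle of $T_Q$ if its core lies in $Z$ up to a null set, or if, for some $l$, it belongs to $T^l$ and is cut by $\Gamma_l$. By Lemma 3.3, at most $CB/r$ triangles are rejected.

Let $\Delta$ be any other triangle of $T_Q$. Choose a point $z$ in the interior of $\Delta^*$, outside $Z$ and outside all the $\Gamma_l$. Let $j$ be the least index with $z\in Y_j$. Then $z$ lies in a $j$-face $V$. With $h$ as in (4), we have $z\in W_h\cap W_j$, whence $h\sim j$. By (5), $\Delta\in T^l$ for every $l\sim j$. So none of these $\Gamma_l$ cuts $\Delta$, and $\Delta^*\subset\overline V$. We assign $\Delta$ to $V$, noting that $\Delta\in T^j$.

Discard the faces of area less than $r^{-6}B$. They contain at most $CB/r$ cores in total. The closures of the remaining faces are our containers. They satisfy (3), and
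$$
b\,v(V)\le r^{-6}B\le|V|\le rB\le b'.
$$

It remains to check (iii). Let $V$ be a remaining $j$-face. In frame $j$ it has area at least $r^{-6}$ and diameter at most $2r^6$, so its width in every direction is at least $r^{-12}/2$. Hence $V-V$ contains the disc of this radius about the origin. An edge $e$ as in (iii) thus has length at least $\delta r^{-12}/2\ge\gamma/4$, and it is a barrier. The intersection of its line with the convex set $V\subset Q$ is contained in its chord. By Lemma 3.2, the line cuts at most $Cr^{-9}B\le\delta|V|$ triangles assigned to $V$. Proposition 3.1 is proved. ∎

## 4. Lattice quadrangles (proof of Theorem 3)

A general convex polygon does not tile the plane. We now show that a definite portion of each container can be replaced by a quadrangle, and then we repeat the whole construction on the rest. In this section $\varepsilon$ is small enough and $\delta=\varepsilon^{112}$.

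### 4.1. One quadrangle in a container

**Lemma 4.1.** *Let $V$ be a convex polygon with $|V|\ge\varepsilon^{-230}$. Let $T_V$ be a packing whose cores lie in $V$ and which satisfies* (iii) *of Proposition 3.1. Then $V$ can be dissected into a convex polygon $U$ with $|U|\ge\varepsilon^{110}|V|$ and at most three other convex polygons, each with at most $v(V)+3$ sides, so that the following holds after removing at most $C\varepsilon|U|$ triangles from $T_V$:*

- *each core lies in one of the parts;*
- *the triangles whose cores lie in $U$, if there are any, are contained in one quadrangle of area at most $(1+C\varepsilon)|U|$.*

*Proof.* By John's theorem, there is a frame in which $V$ contains a disc of radius $1$ and lies in the concentric disc of radius $2$. Sets of frame area $1$ have area between $|V|/(4\pi)$ and $|V|/\pi$. Call a triangle *long* if its core has diameter at least $\varepsilon$. By (iii), the line through the longest edge of such a core cuts at most $\delta|V|$ triangles.

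*Case 1. There are at most $\varepsilon|V|$ long triangles.*

Let $U$ be an equilateral triangle inscribed in the unit disc, so that $|U|\ge|V|/10$. Cutting successively along the lines of its sides, we split off three convex parts. Remove all long triangles and all triangles cut by these lines. A core of diameter less than $\varepsilon$ which meets a line lies within $\varepsilon$ of it, so we remove at most $C\varepsilon|V|$ triangles.

If some triangle remains, two of its edges form a lattice basis with lengths at most $2\varepsilon$. Then every point is within $2\varepsilon$ of $\mathbb Z^2$. By (1), it suffices to apply Lemma 2.3 to $(1+4\delta)U$.

*Case 2. There are more than $\varepsilon|V|$ long triangles.*

Let $\mu$ be the largest distance from a point to $\mathbb Z^2$. Put $\rho=\varepsilon^5$ if $\mu\le\varepsilon^{22}$, and $\rho=\varepsilon^{27}$ otherwise.

*Step 1: the definition of $U$.* At most $C\varepsilon^2|V|$ cores lie within distance $\varepsilon^2$ of $\partial V$. Consider any other core of a long triangle. Its height over its longest edge $e$ is at most $C/(\varepsilon|V|)<\varepsilon^2/2$, so $e$ has a point at distance at least $\varepsilon^2/2$ from $\partial V$. The distance to $\partial V$ is a concave function on $V$. Hence the midpoint of $e$ is at distance at least $\varepsilon^2/4$ from $\partial V$.

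We obtain at least $\varepsilon|V|/2$ such edges. Classify them by the squares of a grid of mesh $\rho$ which contain their two endpoints. Some class has $N\ge\varepsilon\rho^4|V|/C$ members. Choose orthonormal coordinates so that one member $e_0$ lies on the $x$-axis and has its midpoint at the origin. Every member crosses the $y$-axis within $2\rho$ of the origin, with slope at most $C\rho/\varepsilon$ in absolute value. The crossing points are distinct, because the cores are disjoint.

Let $\lambda_1$ and $\lambda_2$ be the lines through the members with the lowest and the highest crossing point. Let $\Omega$ be the closed set of points above $\lambda_1$ and below $\lambda_2$, and put $U=V\cap\Omega$. The other parts are the part of $V$ below $\lambda_1$ and the part above both lines.

Remove the triangles cut by $\lambda_1$ or $\lambda_2$. There are at most $2\delta|V|$ of them. Each of the other $N-2$ cores of our class meets the interior of $\Omega$, so it lies in $U$ unless it was removed. Therefore
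$$
|U|\ge\tfrac14\big(N-2-2\delta|V|\big)\ge\varepsilon\rho^4|V|/C\ge\varepsilon^{110}|V|. \tag{6}
$$
In particular, we have removed at most $\varepsilon|U|$ triangles.

*Step 2: a transversal direction.* If $\mu\le\varepsilon^{22}$, let $u$ be a vector orthogonal to $e_0$. Otherwise let $u$ be a shortest nonzero lattice vector. By Minkowski's theorem, it then has length $\|u\|\le C|V|^{-1/2}\le C\varepsilon^{115}$. Let $\phi$ be the angle between $u$ and $e_0$. We claim that in both cases
$$
\rho\le5\varepsilon^5\sin\phi. \tag{7}
$$
This is clear in the first case. In the second, let $h$ be the distance between consecutive lattice lines parallel to $u$. Since $\mu\le(\|u\|+h)/2$, we have $h\ge\varepsilon^{22}$. The edge $e_0$ is parallel to a primitive lattice vector of length between $\varepsilon$ and $5$. This vector is not $\pm u$, so it is not parallel to $u$. Hence $\sin\phi\ge h/5$, which gives (7).

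*Step 3: $U$ is almost a trapezoid.* Let $(t(z),0)$ be the projection of a point $z$ to the $x$-axis along $u$. By (7) and the bounds on $\lambda_1,\lambda_2$, we have $|t|\le5$ on $U$, and each $z\in\Omega$ with $|t(z)|\le5$ is within $C\varepsilon^4$ of $(t(z),0)$.

The interval $t(U)$ contains $0$. Put
$$
U'=\{z\in\Omega:\ t(z)\in t(U)\}.
$$
This is a trapezoid containing $U$, with bases parallel to $u$, one of which may be a point.

Suppose that $z'\in U'$ and $t(z')=(1-\varepsilon)t(z)$ for some $z\in U$. Then $z'$ is within $C\varepsilon^4$ of $(1-\varepsilon)z$. Since $V$ contains $z$ and the disc of radius $\varepsilon^2/4$ about the origin, it contains the disc of radius $\varepsilon^3/4$ about $(1-\varepsilon)z$. Hence $z'\in U$.

Thus $U'\setminus U$ lies over a portion $\varepsilon$ of the interval $t(U)$. The length of the section of $U'$ is a non-negative affine function of $t$, so its maximum is at most twice its mean. It follows that $|U|\ge(1-2\varepsilon)|U'|$. By (1), all triangles whose cores lie in $U$ are contained in the trapezoid $U''=(1+4\delta)U'$, and $|U''|\le(1+C\varepsilon)|U|$.

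*Step 4: rounding.* The diameter of $U''$ is at most $C$. If $\mu\le\varepsilon^{22}$, then by (6) its frame area is at least $\varepsilon^{21}/C$. So it contains a disc of radius $\varepsilon^{21}/C$, and Lemma 2.3 gives the quadrangle.

If $\mu>\varepsilon^{22}$, take the part of $U''$ between the first and the last lattice line parallel to $u$ that meet it. Extend both bases of this part, at both ends, to the nearest lattice points. We get a quadrangle containing all lattice points of $U''$, hence all lattice triangles in $U''$. The extension adds frame area at most $C\|u\|\le C\varepsilon^{115}$. By (6), this is less than $\varepsilon$ times the frame area of $U$. ∎

### 4.2. Iteration

**Lemma 4.2.** *Let $b\ge\varepsilon^{-120}$ and $b'=b\exp(\delta^{-901})$. Let $T$ be a packing in a polygon $P$ with $|P|\ge b'v(P)$. Then there are quadrangles $X_i$ and convex polygons $P_j$ such that, with $d=|P|-\sum_j|P_j|$:*

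(a) *$d\ge\frac12\varepsilon^{110}|P|$, and $|P_j|\ge b\,v(P_j)$ for each $j$;*

(b) *there are at most $|P|/b$ quadrangles, each has area at most $b'$, and $\sum_i|X_i|\le(1+C\varepsilon)d$;*

(c) *all but at most $C\varepsilon d$ triangles of $T$ lie in some $X_i$ or in some $P_j$.*

*Proof.* Apply Proposition 3.1 with $\lceil2b/\delta\rceil$ in place of $b$. Each container satisfies $2b\,v(V)/\delta\le|V|\le b'/2$, so Lemma 4.1 applies to it. Let the $X_i$ be the resulting quadrangles. Their number and individual areas are as in (b).

Among the parts of $V$ other than $U$, discard those of area less than $\delta|V|$. Let the $P_j$ be the remaining parts of all containers, dilated with ratio $1+4\delta$. Since $\delta|V|\ge b\,(v(V)+3)$, we have $|P_j|\ge b\,v(P_j)$.

Put $\Sigma=\sum|V|\le(1+\delta)|P|$ and $S=\sum|U|\ge\varepsilon^{110}\Sigma$. Then
$$
\sum_j|P_j|\le(1+4\delta)^2(\Sigma-S)\le\Sigma-S+C\delta|P|.
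$$
This gives both $d\ge(\varepsilon^{110}-C\delta)|P|$ and $d\ge S-C\delta|P|$. The first inequality proves (a) and shows that $\delta|P|\le2\varepsilon^2d$. The second then gives $S\le(1+\varepsilon)d$, which completes (b).

By (1), a triangle can fail to lie in any $X_i$ or $P_j$ only if it was lost in Proposition 3.1, removed in Lemma 4.1, or has its core in a discarded part. There are at most $C\delta|P|+C\varepsilon S\le C\varepsilon d$ such triangles. ∎

*Proof of Theorem 3.* Put $J=\lceil\varepsilon^{-111}\rceil$ and
$$
b_i=\exp\big(\varepsilon^{-1}+(J-i)\delta^{-901}\big),\qquad 0\le i\le J.
$$
Then $b_0\le A$ for $a=2\cdot10^5$.

Start with the polygon $P$ and the packing $T$. In round $i=1,\dots,J$, apply Lemma 4.2 with $b=b_i$ and $b'=b_{i-1}$ to each current polygon and its packing. Set the quadrangles aside, together with the triangles they contain. The polygons $P_j$ become the current ones, and each remaining triangle which lies in some of them is given to one of them.

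By (a), the hypothesis of the lemma holds in every round, and the polygons left at the end have total area at most $(1-\varepsilon^{110}/2)^J|P|\le\varepsilon|P|$. So they contain at most $2\varepsilon|P|$ triangles.

The sum of the numbers $d$ over all applications of the lemma is at most $|P|$. By (b) and (c), the quadrangles have total area at most $(1+C\varepsilon)|P|$, and they contain all but $C\varepsilon|P|$ triangles. Each has area at most $b_0\le A$. Their number is at most $J|P|e^{-1/\varepsilon}\le\varepsilon|P|/\log A$. ∎

## 5. Counting (proof of Theorems 1 and 2)

### 5.1. The upper bound

**Lemma 5.1.** *If $X$ is a quadrangle of area at most $A$ and $n\ge32A$, then*
$$
\log_2f(X)\le\big(c(n,n)+96A/n\big)|X|.
$$

*Proof.* After an affine automorphism of $\mathbb Z^2$, we may assume that $X$ contains the triangle with vertices $(0,0),(1,0),(0,1)$. Since $X$ is convex and $|X|\le A$, we then have
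$$
X\subset[-2A,2A]^2. \tag{8}
$$
Repeated point reflections in the midpoints of the sides of $X$ produce a tiling of the plane. All these reflections preserve $\mathbb Z^2$. By (8), the tiles contained in $[0,n]^2$ have total area at least $n^2-16An$.

Triangulate these tiles independently, and extend the result to a primitive triangulation of the square. We obtain $c(n,n)\ge(1-16A/n)\log_2f(X)/|X|$. It remains to use $c(n,n)\le3$. ∎

**Proposition 5.2.** *Let $\alpha=10^{-6}$. For each integer $n\ge2$ and each lattice polygon $P$ with $|P|\ge n\,v(P)$,*
$$
\log_2f(P)\le\big(c(n,n)+C(\log n)^{-\alpha}\big)|P|.
$$

*Proof.* Since $\log_2f(P)\le3|P|$ by [3], we may assume that $n$ is large. Define $\varepsilon$ by $A=\exp(\varepsilon^{-a})=\sqrt n$.

Let $T$ be a primitive triangulation of $P$, and take quadrangles as in Theorem 3. Assign each covered triangle to one quadrangle containing it. Delete the quadrangles to which nothing is assigned. In each of the others, choose one assigned triangle, its *anchor*. Then $T$ is determined by the following data.

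1. *The set of unassigned triangles and the set of anchors.* Each set has at most $q=C\varepsilon|P|$ elements. It is specified by at most $3q$ vertices among the at most $6|P|$ lattice points of $P$, a plane graph on these vertices, and a subset of its faces. By (C), there are at most $2^{C\varepsilon\log(1/\varepsilon)|P|}$ possibilities.

2. *The quadrangle of each anchor.* By (8), applied in the coordinates given by the anchor, there are at most $(4A+1)^8$ possibilities for it. Since $m\log A\le\varepsilon|P|$, this gives at most $2^{C\varepsilon|P|}$ possibilities in total.

3. *A primitive triangulation of each quadrangle which contains the triangles assigned to it.* By Lemma 5.1, the binary logarithm of the number of possibilities is at most
$$
\big(c(n,n)+96/\sqrt n\big)(1+C\varepsilon)|P|.
$$

4. *The indication of which triangles of these triangulations are the assigned ones.* The triangulations have at most $2(1+C\varepsilon)|P|$ triangles in total, and at least $(2-C\varepsilon)|P|$ of them are assigned. Listing the others gives at most $2^{C\varepsilon\log(1/\varepsilon)|P|}$ possibilities.

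Multiplying the four bounds, we get
$$
\frac{\log_2f(P)}{|P|}\le c(n,n)+\frac C{\sqrt n}+C\varepsilon\log\frac1\varepsilon.
$$
Since $\varepsilon=(\frac12\log n)^{-1/a}$ and $\alpha<1/a$, the result follows. ∎

*Proof of Theorem 1.* Apply Proposition 5.2 to the $N\times N$ square and let $N\to\infty$. To compute $c$ within a given error, choose $n$ for which $C(\log n)^{-\alpha}$ is smaller than that error, and find $f(n,n)$ by finite enumeration. ∎

### 5.2. Other polygons

*Proof of Theorem 2.* Part (a) is Proposition 5.2 with $n=\lfloor|P|/v(P)\rfloor$, because $c(n,n)\le c$.

In (b) we may assume that $w$ is large. By John's theorem, $P$ contains an ellipse $E$ of lattice width at least $w/2$. The width of $E$ is a Euclidean norm on the space of linear forms. Take as coordinates a reduced basis of the integer linear forms with respect to this norm. Both basis vectors have norm at least $w/2$, and the angle between them lies between $\pi/3$ and $2\pi/3$. In these coordinates $E$, and hence $P$, contains a disc of radius $\varrho\ge w/C$.

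In particular, $|P|\ge w^2/C$. Also $v(P)\le2w+2$, since the vertices lie on $w+1$ parallel lines. So the upper bound follows from (a).

For the lower bound, put $n=\lceil\sqrt w\rceil$. The squares of the grid $n\mathbb Z^2$ which lie in $P$ cover the dilate of $P$ with ratio $1-2n/\varrho$ about the centre of the disc. Triangulating them independently, we obtain
$$
\log_2f(P)\ge c(n,n)\,(1-4n/\varrho)\,|P|.
$$
Theorem 1 completes the proof. ∎
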